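\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\bA{\mathbf A}\def\bD{\mathbf D}\def\bE{\mathbf E}\def\bH{\mathbf H}
\def\bI{\mathbf I}\def\bK{\mathbf K}\def\bM{\mathbf M}\def\bN{\mathbf N}
\def\bP{\mathbf P}\def\bQ{\mathbf Q}\def\bR{\mathbf R}\def\bS{\mathbf S}
\def\bU{\mathbf U}\def\bV{\mathbf V}\def\bW{\mathbf W}\def\bX{\mathbf X}
\def\bY{\mathbf Y}\def\bZ{\mathbf Z}
\def\be{\mathbf e}\def\br{\mathbf r}\def\bw{\mathbf w}\def\bz{\mathbf z}
\def\bzeta{\bm\zeta}\def\cP{\mathcal P}\def\Pperp{\cP_{\Phi^\bot}}

\begin{document}
\title{A Short Proof of Exact Recovery for Low-Rank Plus Compressed Sparse Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given the sum of a low-rank matrix and a compressed sparse matrix, a theorem of Mardani, Mateos, and Giannakis asserts that a convex program recovers both components, provided two incoherence conditions hold and the compression matrix has orthonormal rows. This paper gives a short proof, which also shows that the first condition suffices by itself. The cost of a feasible perturbation is bounded by pairing it with its own rescaled sign pattern. Over the whole parameter range reached by the original argument, this takes one spectral bound and five one-line entrywise bounds. No linear system is solved, and the tuning parameter is explicit. The statement of the theorem also admits a range that the original argument does not reach, and this is settled in an appendix.
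\end{abstract}

\section{Introduction}

Consider a matrix $\bX_0\in\mathbb R^{L\times T}$ of rank $r$, a matrix $\bA_0\in\mathbb R^{F\times T}$ with $s$ nonzero entries, and data
\begin{equation}\label{model}
\bY=\bX_0+\bR\bA_0
\end{equation}
where $\bR\in\mathbb R^{L\times F}$ is known. In network monitoring, $\bR$ describes the routing, $\bX_0$ the nominal link loads, and $\bA_0$ the anomalous flows. Setting $\bX_0=\mathbf 0$ gives compressed sensing (CS)~\cite{CT05}, while $\bR=\bI$ gives principal components pursuit (PCP)~\cite{CSPW11,CLMW11}. The main theorem of~\cite{MMG} offers deterministic conditions under which $\{\bX_0,\bA_0\}$ is, for some $\lambda>0$, the unique solution of
\[
\text{(P1)}\qquad \min_{\{\bX,\bA\}}\ \|\bX\|_*+\lambda\|\bA\|_1\qquad\text{s. to}\quad \bY=\bX+\bR\bA .
\]

The proof in~\cite{MMG} constructs an exact dual certificate. It vectorizes the optimality conditions, bounds the least singular value of a submatrix of a Kronecker product, and controls the resulting inverse in two operator norms. Rambhatla \emph{et al.}~\cite{RLRH} adapted this construction to dictionaries without orthonormal rows, retaining counterparts of both incoherence conditions. Chen and Wang~\cite{CW25} treated \eqref{model} under different hypotheses, by extending the exact certificate of~\cite{CSPW11}.

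The contribution of the present paper is a direct proof. Its main observation is that the quantity $\omega_{\max}$ in the first condition of~\cite{MMG} already controls the interaction of the two norms in (P1), once a spectral bound is used in place of a Frobenius bound. There is then enough room to use a rescaled sign pattern without correcting it, and the second condition is never needed.

The individual tools have precedents. Bounding the $\ell_1$ mass of a perturbation on the support is the null space argument of CS~\cite{DE03,GN03}. Inexact certificates appear in~\cite{Gross11} and~\cite[Lemma 2.5]{CLMW11}. Spectral bounds from row and column sparsity are used in~\cite{CSPW11,HKZ11}, and together with column scaling in~\cite{CW25}. The entrywise estimates are closest to those of Hsu, Kakade, and Zhang~\cite{HKZ11} for $\bR=\bI$, and to the Gram matrix bounds in~\cite[Appendix C]{MMG}. No result of these works is assumed below.

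Section~\ref{sec:inc} recalls the incoherence measures, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:proof} proves it over the range covered by the argument in~\cite{MMG}, while the Appendix deals with the remaining range. Section~\ref{sec:end} concludes.

\subsection{Notational conventions}

A prime denotes transposition, $\be_j$ is a canonical basis vector, and $\langle\cdot,\cdot\rangle$ is the trace inner product. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_*$ is the nuclear norm. The symbol $\|\cdot\|$ stands for the Euclidean norm of a vector or the spectral norm of a matrix. Columns of $\bR$ and $\bZ$ are written $\br_i$ and $\bz_j$.

\section{Incoherence Measures}\label{sec:inc}

The definitions are those of~\cite{MMG}. Let $\bX_0=\bU\bm\Sigma\bV'$ be a compact singular value decomposition (SVD), and put $\bP_U:=\bU\bU'$ and $\bP_V:=\bV\bV'$. Let $\Omega$ be the space of matrices supported within the support of $\bA_0$, and $\Phi$ the space of matrices $\bU\bW_1'+\bW_2\bV'$. Orthogonal projections are denoted by $\cP$, so that
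\[
\Pperp(\bM)=(\bI-\bP_U)\bM(\bI-\bP_V).
\]
The incoherence $\mu\in[0,1]$ is the least constant such that
\begin{equation}\label{mu}
\|\cP_\Phi(\bR\bZ)\|_F\le\mu\|\bR\bZ\|_F\qquad\text{for all }\bZ\in\Omega .
\end{equation}
For a fixed normalization $c>0$, the restricted isometry constants $\delta_k$ and $\theta_{1,1}$ are the least constants such that
\[
c(1-\delta_k)\|\bz\|^2\le\|\bR\bz\|^2\le c(1+\delta_k)\|\bz\|^2,\qquad |\br_i'\br_l|\le c\,\theta_{1,1}
\]
for all $\bz$ with at most $k$ nonzero entries, and all $i\ne l$. Finally, define
\[
\gamma_R(\bU):=\max_i\frac{\|\bP_U\br_i\|}{\|\br_i\|},\qquad
\gamma(\bV):=\max_j\|\bP_V\be_j\|,\qquad
\xi:=\|\bR'\bU\bV'\|_\infty .
\]

Suppose that $\bR$ has no zero column, as is the case when $\delta_k<1$. Then every column $\bz$ and every row $\bzeta'$ of a matrix in $\Omega$ satisfy
\begin{equation}\label{rowcol}
\|\bP_U\bR\bz\|\le\mu\|\bR\bz\|,\qquad \|\bP_V\bzeta\|\le\mu\|\bzeta\| .
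\end{equation}
To see this, apply \eqref{mu} to the matrix that retains only that column or row, and use $\bP_U\bM=\bP_U\cP_\Phi(\bM)$ and $\bM\bP_V=\cP_\Phi(\bM)\bP_V$.

\section{Exact Recovery via Convex Optimization}\label{sec:main}

\subsection{Main result}

\begin{theorem}\label{thm}
Let $\bY$ obey \eqref{model}, where no row or column of $\bA_0$ has more than $k$ nonzero entries. Define
\[
\omega_{\max}:=\theta_{1,1}\big[\sqrt2k+s\gamma^2(\bV)\big]
+(1+\delta_1)\big[\sqrt2k\gamma_R^2(\bU)+k\gamma^2(\bV)+s\gamma_R^2(\bU)\gamma^2(\bV)\big].
\]
If
\[
\text{I)}\qquad (1-\mu)^2(1-\delta_k)>\omega_{\max}
\]
then $\{\bX_0,\bA_0\}$ is the unique solution of (P1) for some $\lambda>0$.
\end{theorem}

This contains~\cite[Theorem 1]{MMG}, which draws the same conclusion from I) and two further hypotheses, namely $\bR\bR'=\bI$ and
\[
\text{II)}\qquad (1+\alpha_{\max})\left[\frac{1+\beta_{\max}}{1-\beta_{\max}}\,\xi\sqrt s+\mu\sqrt{(1+\delta_k)r}\right]<1 .
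\]
Here $\alpha_{\max}:=[c^{-1}(1-\delta_k)^{-1}(1-\mu)^{-2}-1]^{1/2}$ and $\beta_{\max}:=\chi/(1-\chi)$, with
\[
\chi:=\frac{\omega_{\max}}{(1-\mu)^2(1-\delta_k)} .
\]

\begin{remark}[Range of the original argument]
\normalfont Condition I) gives $\chi<1$. The last step of the proof in~\cite{MMG}, however, requires $\beta_{\max}\lambda$ plus nonnegative terms to be smaller than $\lambda$. It therefore applies only if $\beta_{\max}<1$, that is, $\chi<1/2$. The analogous restriction is explicit in~\cite{RLRH}. Section~\ref{sec:proof} thus replaces the entire original proof, including its Lemmas 2--4. The Appendix is included because II), as written, does not exclude $\chi>1/2$.
\end{remark}

\subsection{Induced results}

For $\chi<1/2$ and $k\ge1$, the proof shows that one can take
\begin{equation}\label{lambda}
\lambda=\frac12\left[\frac{c(1-\delta_k)}{k^2+ks\,\theta_{1,1}/(1-\delta_k)}\right]^{1/2}
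\end{equation}
which does not depend on $\bX_0$. For PCP, with $\bR=\bI$ and $c=1$, this is $\lambda=1/(2k)$. For CS, condition I) reduces to $\delta_k+\sqrt2k\theta_{1,1}<1$.

\section{Proof of the Main Result}\label{sec:proof}

It is shown first that recovery follows if every sign pattern in $\Omega$ can be reproduced up to an error somewhat below $1/2$. An explicit matrix is then seen to achieve this.

\subsection{Unique optimality condition}

\begin{lemma}\label{lem}
Let $\rho>0$ and $\epsilon\ge0$ satisfy $\epsilon+\rho\xi<1/2$. Suppose that for every $\bS\in\Omega$ with $\|\bS\|_\infty\le1$ there is a matrix $\bM$ with
\[
\|\bM\|\le\rho,\qquad \|\bR'\Pperp(\bM)-\bS\|_\infty\le\epsilon .
\]
Then $\{\bX_0,\bA_0\}$ is the unique solution of (P1) for $\lambda=1/(2\rho)$.
\end{lemma}

\begin{IEEEproof}
Any feasible pair has the form $\{\bX_0+\bR\bH,\bA_0-\bH\}$. Let $\bW:=\Pperp(\bR\bH)$ have compact SVD $\bU_1\bm\Sigma_1\bV_1'$. Since $\bU'\bU_1=\mathbf 0$ and $\bV'\bV_1=\mathbf 0$, the matrix $\bU\bV'+\bU_1\bV_1'$ has spectral norm at most one. Pairing it with $\bX_0+\bR\bH$ gives
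\begin{equation}\label{nuc}
\|\bX_0+\bR\bH\|_*\ge\|\bX_0\|_*+\|\bW\|_*-\xi\|\bH\|_1 .
\end{equation}
The triangle inequality gives
\[
\|\bA_0-\bH\|_1\ge\|\bA_0\|_1+\|\bH\|_1-2\|\cP_\Omega(\bH)\|_1 .
\]
With $\bS:=\mathrm{sgn}(\cP_\Omega(\bH))$ and the corresponding $\bM$, one has
\[
\|\cP_\Omega(\bH)\|_1=\langle\bS,\bH\rangle\le\langle\bM,\bW\rangle+\epsilon\|\bH\|_1\le\rho\|\bW\|_*+\epsilon\|\bH\|_1 .
\]
When these bounds are combined with $\lambda=1/(2\rho)$, the terms in $\|\bW\|_*$ cancel. The cost therefore exceeds that of $\{\bX_0,\bA_0\}$ by at least $\rho^{-1}(1/2-\epsilon-\rho\xi)\|\bH\|_1$, which is positive unless $\bH=\mathbf 0$.
\end{IEEEproof}

If $\bA_0=\mathbf 0$, then \eqref{nuc} shows that any $\lambda>\xi$ works. Assume henceforth that $k\ge1$.

\subsection{Normalization}

Condition I) forces $\delta_k<1$ and $\mu<1$. Divide $\bR$ by $\sqrt{c(1-\delta_k)}$, and multiply $\bA_0$ by the same number. This only rescales $\lambda$, and it leaves $\mu$, $\gamma_R(\bU)$ and $\gamma(\bV)$ unchanged. From now on $\bR$ and $\xi$ refer to the rescaled matrix, so $\|\bR\bz\|\ge\|\bz\|$ for $k$-sparse $\bz$. Put
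\[
d:=\frac{1+\delta_1}{1-\delta_k},\qquad \theta:=\frac{\theta_{1,1}}{1-\delta_k},\qquad u:=d\gamma_R^2(\bU),\qquad v:=\gamma^2(\bV).
\]
Split $\bR'\bR=\bD+\bE$ into its diagonal and off-diagonal parts, and let $\bK:=\bR'\bP_U\bR$. The diagonal entries of $\bD$ lie in $[1,d]$. Moreover, $\|\bP_U\br_i\|^2\le u$ and $\|\bP_V\be_j\|^2\le v$, so
\[
\|\bE\|_\infty\le\theta,\qquad\|\bK\|_\infty\le u,\qquad\|\bP_V\|_\infty\le v,\qquad\xi\le\sqrt{uv}.
\]
In terms of $t:=k\theta$, $x:=ku$, $y:=dkv$ and $n:=sv/k$, the definition of $\omega_{\max}$ reads
\begin{equation}\label{omega}
\omega:=(\sqrt2+n)(t+x)+y=\frac{\omega_{\max}}{1-\delta_k}=\chi(1-\mu)^2 .
\end{equation}

Two bounds hold for every $\bZ\in\Omega$ with $\|\bZ\|_F\le\sqrt s$:
\begin{equation}\label{two}
\|\bE\bZ\bP_V\|_\infty\le t\min\{n,\sqrt n\},\qquad
\|\bR\bZ\|^2\le k\max_j\bz_j'\bD\bz_j+\theta ks .
\end{equation}
Indeed, column sparsity and the Cauchy--Schwarz inequality yield
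\[
\|\bZ\bw\|_1\le\sum_j|w_j|\,\|\bz_j\|_1\le\min\big\{s\|\bw\|_\infty,\sqrt{ks}\,\|\bw\|\big\}.
\]
Taking $\bw=\bP_V\be_j$ proves the first bound. Row sparsity yields $(\bZ\bw)_i^2\le k\sum_jz_{ij}^2w_j^2$. Hence $\|\bR\bZ\bw\|^2\le k\sum_jw_j^2\,\bz_j'\bD\bz_j+\theta\|\bZ\bw\|_1^2$, which proves the second.

\subsection{The rescaled sign pattern}\label{ssec:sign}

Given $\bS$ as in Lemma~\ref{lem}, choose
\[
\bZ:=\bD^{-1}\bS,\qquad \bM:=\bR\bZ .
\]
Then $\bZ\in\Omega$, $\|\bZ\|_\infty\le1$ and $\bz_j'\bD\bz_j\le k$, whence $\|\bR\bz_j\|^2\le k(1+t)$. By \eqref{two} one can take $\rho:=\sqrt{k^2+\theta ks}$, for which
\begin{equation}\label{rhoxi}
\rho\xi\le\sqrt{x(y+nt)} .
\end{equation}
Expanding $\bR'\Pperp(\bM)=(\bD+\bE-\bK)\bZ(\bI-\bP_V)$ gives
\[
\bR'\Pperp(\bM)-\bS=\bE\bZ-\bE\bZ\bP_V+\bK\bZ\bP_V-\bK\bZ-\bS\bP_V .
\]
The first three terms obey
\[
\|\bE\bZ\|_\infty\le t,\qquad\|\bE\bZ\bP_V\|_\infty\le t\sqrt n,\qquad\|\bK\bZ\bP_V\|_\infty\le usv=nx .
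\]
For the last two, \eqref{rowcol} and the Cauchy--Schwarz inequality give
\[
\|\bK\bZ\|_\infty\le\sqrt u\,\mu\max_j\|\bR\bz_j\|\le\mu\sqrt{(1+t)x},\qquad
\|\bS\bP_V\|_\infty\le\mu\sqrt k\sqrt v\le\mu\sqrt y .
\]
Let $\epsilon$ be the sum of these five bounds.

Suppose now that $\chi<1/2$, so $\sqrt{2\omega}<1-\mu$ by \eqref{omega}. Then $t\le\omega/\sqrt2<\sqrt2-1$, hence $(1+t)x+y\le\omega$, and the last two bounds add up to at most $\mu\sqrt{2\omega}$. Using $\sqrt n\le\frac13+\frac34n$ and $\sqrt{x(y+nt)}\le x+\frac14(y+nt)$, one arrives at
\begin{align*}
\epsilon+\rho\xi&\le\left(\tfrac43+n\right)t+(1+n)x+\tfrac14y+\mu\sqrt{2\omega}\\
&\le\omega+\mu\sqrt{2\omega}\le\tfrac12\big(\sqrt{2\omega}+\mu\big)^2<\tfrac12 .
\end{align*}
Lemma~\ref{lem} applies, and undoing the normalization gives \eqref{lambda}. This proves Theorem~\ref{thm} for $\chi<1/2$; see the Appendix for $1/2\le\chi<1$.\hfill$\blacksquare$

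\begin{remark}[Checking the condition]
\normalfont This section uses the lower isometry bound only through $\|\br_i\|\ge1$. Thus $\delta_k$ can be replaced by $\delta_1$, both in the condition $\chi<1/2$ and in \eqref{lambda}. The resulting condition involves no search over subsets of columns of $\bR$.
\end{remark}

\section{Closing Comments}\label{sec:end}

The recovery theorem of~\cite{MMG} holds without condition II) and without orthonormal rows. Wherever the original argument applies, an exact certificate can be replaced by a sign pattern divided by the squared column norms of $\bR$. Like the original theorem, Theorem~\ref{thm} asserts that a suitable $\lambda$ exists. The value found here is not claimed to lie in the interval that arises in the original proof, and no claim is made that the constants in I) are optimal.

\appendix[The Range $1/2\le\chi<1$]

Only $\omega<(1-\mu)^2$ is assumed here. The goal is again to verify the hypothesis of Lemma~\ref{lem}.

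\medskip\noindent\emph{\textbf{A. The case $\mu\ge0.38$}}:
Keep $\bZ$, $\bM$ and $\rho$ from Section~\ref{ssec:sign}, but form $\epsilon$ using the bounds $\|\bE\bZ\bP_V\|_\infty\le nt$, $\|\bK\bZ\|_\infty\le x$ and $\|\bS\bP_V\|_\infty\le y$. The right-hand side of \eqref{rhoxi} is at most $\frac56x+\frac3{10}(y+nt)$. Since $\frac{11}6<1.3\sqrt2$,
\[
\epsilon+\rho\xi\le(1+n)(t+x)+y+\tfrac56x+\tfrac3{10}(y+nt)\le1.3\,\omega<1.3\,(0.62)^2<\tfrac12 .
\]

\medskip\noindent\emph{\textbf{B. The case $\mu<0.38$}}:
Here $\bS$ is matched exactly on the support, by a least-norm choice as in~\cite{MMG}. Put
\[
\nu:=\sqrt{1-\mu^2},\quad h:=\mu/\nu,\quad g:=(1-\mu)/\nu,\quad p:=\sqrt2+n,\quad m:=\min\{n,\sqrt n\}.
\]
Then $g\le1$ and $g^2+2hg=1$, while $h$ and $\sqrt2hg=\sqrt2\mu/(1+\mu)$ are both smaller than $\sqrt2-1$.

Rescale once more, dividing $\bR$ by $\nu$. Accordingly, $\xi$ is divided by $\nu$, and $\bD,\bE,\bK,d,\theta,u,t,x,y,\omega$ by $\nu^2$. The bounds \eqref{two} persist, and now $\omega=pt+px+y<g^2$ and $d\ge\nu^{-2}$. By \eqref{mu}, every $\bZ\in\Omega$ satisfies
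\[
\|\bZ\|_F\le\|\Pperp(\bR\bZ)\|_F,\qquad\|\cP_\Phi(\bR\bZ)\|_F\le h\|\Pperp(\bR\bZ)\|_F .
\]
The map $\bZ\mapsto\cP_\Omega(\bR'\Pperp(\bR\bZ))$ is therefore positive definite on $\Omega$. Choose $\bZ\in\Omega$ so that $\bQ:=\bR'\Pperp(\bR\bZ)$ has $\cP_\Omega(\bQ)=\bS$. From $\|\Pperp(\bR\bZ)\|_F^2=\langle\bZ,\bS\rangle\le\sqrt s\|\bZ\|_F$ it follows that $\|\bZ\|_F\le\sqrt s$ and $\|\cP_\Phi(\bR\bZ)\|_F\le h\sqrt s$. In particular, $\bw_j:=\bR\bZ\bP_V\be_j$ has norm at most $h\sqrt{sv}=h\sqrt{kn}$.

\emph{Columns.} Let $a_j:=\|(\bI-\bP_U)\bR\bz_j\|$. By \eqref{rowcol}, $\|\bz_j\|\le a_j$ and $\|\bP_U\bR\bz_j\|\le ha_j$. Also,
\[
a_j^2-a_j\|(\bI-\bP_U)\bw_j\|\le\bz_j'\bQ\be_j=\bz_j'\bS\be_j\le\sqrt k\,a_j
\]
so $a_j\le\sqrt k+\|(\bI-\bP_U)\bw_j\|$. The Cauchy--Schwarz inequality and $1/\sqrt2+h^2\le1$ now give
\begin{align}
\|\bz_j\|&\le\sqrt k\,(1+h\sqrt n)\le\sqrt{kp}\label{col}\\
\|\bP_U(\bR\bz_j-\bw_j)\|&\le h\sqrt k+h\|(\bI-\bP_U)\bw_j\|+\|\bP_U\bw_j\|\nonumber\\
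&\le h\sqrt k\,\big(1+\sqrt{(1+h^2)n}\big)\le h\sqrt{2kp}.\nonumber
\end{align}
Write $\bQ=\bD\bZ(\bI-\bP_V)+\bN$, where $\bN:=\bE\bZ-\bE\bZ\bP_V-\bK\bZ(\bI-\bP_V)$. The last two bounds and \eqref{two} yield
\[
\|\bN\|_\infty\le\eta:=t(1+h\sqrt n+m)+h\sqrt{2px}.
\]

\emph{Rows.} Let $\bzeta'$ be a row of $\bD\bZ$. On the support of $\bA_0$ one has $\bD\bZ(\bI-\bP_V)=\bS-\bN$, so \eqref{rowcol} gives
\[
\nu^2\|\bzeta\|^2\le\bzeta'(\bI-\bP_V)\bzeta\le(1+\eta)\sqrt k\,\|\bzeta\| .
\]
Using \eqref{rowcol} again, $\|\bD\bZ\bP_V\|_\infty\le(1+\eta)\mu\nu^{-2}\sqrt{kv}\le(1+\eta)h\sqrt y$. Off the support of $\bA_0$, the entries of $\bQ$ are thus bounded in magnitude by
\[
b:=\eta+(1+\eta)h\sqrt y .
\]

\emph{Conclusion.} By \eqref{two} and \eqref{col}, $\|\bR\bZ\|\le\rho_0:=\sqrt{dk^2p+\theta ks}$, and
\[
2\rho_0\xi\le2\sqrt{x(py+nt)}\le px+y+nt/p .
\]
The matrix $\bM:=\bR\bZ/(1+b)$ meets the two bounds of Lemma~\ref{lem} with $\rho=\rho_0/(1+b)$ and $\epsilon=b/(1+b)$. It remains to show that $b+2\rho_0\xi<1$. Note first that
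\begin{equation}\label{scalar}
1+m+\max\{n/p,\ h\sqrt n\}\le p .
\end{equation}
For $n\le1$ this holds because the maximum is at most $\sqrt2-1$. It persists for $n\ge1$ because each of $\sqrt n$, $n/p$ and $h\sqrt n$ then has slope at most $1/2$ in $n$. Consequently,
\[
b+2\rho_0\xi\le\omega+hJ,\qquad J:=t\sqrt n+\sqrt{2px}+(1+\eta)\sqrt y .
\]
Let $\tau:=pt/g^2\in[0,1]$. By \eqref{scalar} and $px\le g^2$, one has $\eta\le\tau g^2+\sqrt2hg$. The convex function $\tau\mapsto(1+\tau g^2+\sqrt2hg)^2$ is at most $2$ at $\tau=0$ and at most $4$ at $\tau=1$, so $(1+\eta)^2\le2+2\tau$. Applying the arithmetic--geometric mean inequality to each term of $gJ$ gives
\[
gJ\le\frac{pt}2+\left(px+\frac{g^2}2\right)+\left(y+\frac{g^2(1+\eta)^2}4\right)\le\omega+g^2<2g^2 .
\]
Hence $b+2\rho_0\xi<g^2+2hg=1$, which completes the proof of Theorem~\ref{thm}.\hfill$\blacksquare$

\begin{thebibliography}{10}
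\bibitem{MMG} M. Mardani, G. Mateos, and G. B. Giannakis, ``Recovery of low-rank plus compressed sparse matrices with application to unveiling traffic anomalies,'' arXiv:1204.6537, 2012; \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~8, 2013. Statements and numbering refer to the arXiv version.
\bibitem{CT05} E. J. Cand\`es and T. Tao, ``Decoding by linear programming,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~12, 2005.
\bibitem{CSPW11} V. Chandrasekaran, S. Sanghavi, P. A. Parrilo, and A. S. Willsky, ``Rank-sparsity incoherence for matrix decomposition,'' \emph{SIAM J. Optim.}, vol.~21, no.~2, 2011.
\bibitem{CLMW11} E. J. Cand\`es, X. Li, Y. Ma, and J. Wright, ``Robust principal component analysis?'' \emph{J. ACM}, vol.~58, no.~3, 2011.
\bibitem{RLRH} S. Rambhatla, X. Li, J. Ren, and J. Haupt, ``A dictionary-based generalization of robust PCA with applications to target localization in hyperspectral imaging,'' arXiv:1902.08304, 2019.
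\bibitem{CW25} X. Chen and R. Wang, ``The masked matrix separation problem: A first analysis,'' arXiv:2504.19025, 2025.
\bibitem{DE03} D. L. Donoho and M. Elad, ``Optimally sparse representation in general (nonorthogonal) dictionaries via $\ell^1$ minimization,'' \emph{Proc. Natl. Acad. Sci.}, vol.~100, no.~5, 2003.
\bibitem{GN03} R. Gribonval and M. Nielsen, ``Sparse representations in unions of bases,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~12, 2003.
\bibitem{Gross11} D. Gross, ``Recovering low-rank matrices from few coefficients in any basis,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, 2011.
\bibitem{HKZ11} D. Hsu, S. M. Kakade, and T. Zhang, ``Robust matrix decomposition with sparse corruptions,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~11, 2011; see also arXiv:1011.1518.
\end{thebibliography}
\end{document}
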